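\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clai}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Mat}{\textnormal{Mat}}
\newcommand{\diag}{\textnormal{diag}}

\title[Word problem in solvable groups with max-n]{The word problem in finitely presented solvable groups with max-n}
\author{Claude}
\date{Autonomous unpublished manuscript}
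\subjclass[2020]{Primary 20F10; Secondary 20F16, 20F05, 20E15, 16S15, 16S88}

\begin{document}

\begin{abstract}
We construct a finitely presented solvable group that satisfies the maximal condition on normal subgroups and has an unsolvable word problem. This answers a question of D.~Robinson. The main step realizes the ideal lattice of an arbitrary finitely presented algebra over $\F_7$ as an interval in the lattice of normal subgroups of a finitely presented solvable group of derived length at most 5.
\end{abstract}

\maketitle

\section{Introduction}

A group satisfies {\em max-n} if every ascending chain of normal subgroups is stationary. For a finitely presented group, this means that all its quotients are finitely presented. P.~Hall \cite{Ha} proved that finitely generated abelian-by-polycyclic groups satisfy max-n, and Abels \cite{Ab} found the first finitely presented solvable group that does not.

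\subsection*{The word problem under max-n}

Kharlampovich \cite{Kha} constructed a finitely presented solvable group with an unsolvable word problem; see also \cite{BGS}. The examples in \cite[\S 2]{Kha} and \cite[\S 2.4]{BGS} have an infinitely generated center, so they fail max-n.

In the other direction, finitely generated abelian-by-polycyclic groups are residually finite \cite{Ja,Ro}. The word problem is solvable in these groups, and more generally in nilpotent-by-polycyclic groups with max-n \cite{BCM}. It is also solvable in finitely presented solvable groups of finite rank \cite{CR}. Robinson asked whether a finitely presented solvable group with max-n can have an unsolvable word problem; this is Problem (S7) in the list of Baumslag, Myasnikov and Shpilrain \cite{BMS}. We show that it can.

\begin{thm}\label{main}
There is a finitely presented solvable group, of derived length at most $5$, that satisfies max-n and has an unsolvable word problem. The word problem can be given any recursively enumerable Turing degree.
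\end{thm}

By the results above, such a group has derived length at least 3. We do not know whether 3 or 4 is possible.

\subsection*{From algebras to solvable groups}

Throughout, $k=\F_7$, and algebras are associative unital $k$-algebras. Our main tool is the following transfer theorem.

\begin{thm}\label{transfer}
For every finitely presented algebra $S$, there are a finitely presented group $\Gamma$ and an abelian normal subgroup $M$ of $\Gamma$ such that
\begin{enumerate}
\item\label{t1} $\Gamma/M$ is solvable of derived length at most $4$ and satisfies max-n;
\item\label{t2} the lattice of normal subgroups of $\Gamma$ contained in $M$ is isomorphic to the lattice of two-sided ideals of $S$;
\item\label{t3} the word problems of $\Gamma$ and $S$ are Turing equivalent.
\end{enumerate}
\end{thm}

If solvability is not required, an algebra can be encoded in a group by means of Steinberg groups. These are finitely presented by Krsti\'c and McCool \cite{KM}, and a finite presentation of the affine group $S^6\rtimes\textnormal{St}_6(S\otimes S^{\textnormal{op}})$ is given, over $\F_2$, in \cite[\S 3]{OAI}. In those groups the multiplications by generators of $S$ are carried out by group elements, which rules out solvability.

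In our construction, $\Gamma/M$ is the square of a group $Q$ that depends only on the number of generators of $S$. This group is built from Baumslag's finitely presented metabelian groups \cite{Bau} and the Frobenius endomorphism. It acts on a system of cells, each of which subdivides as in Pascal's triangle modulo 2. The module $M$ carries a copy of $S$ over each pair of cells. Passing to a subcell multiplies this copy by a generator of $S$: on the left for the first cell, and on the right for the second. So the multiplication of $S$ is recorded only in the way the copies are glued together. The difficulty is to deduce the commutativity of $M$ from finitely many relations.

The group $Q$ already shows that the residual finiteness theorem quoted above does not extend to this class of groups, even when the word problem is solvable.

\begin{cor}[of Proposition \ref{Qfp}]\label{minimal}
There is a finitely presented solvable group with max-n, of derived length at most $4$ and with a solvable word problem, that has an infinite minimal normal subgroup. In particular it is not residually finite.
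\end{cor}

\subsection*{Weakly Noetherian algebras}

An algebra is {\em weakly Noetherian} if every ascending chain of two-sided ideals is stationary. The input for Theorem \ref{transfer} is supplied by

\begin{prop}\label{algebra}
For every recursively enumerable Turing degree, there is a finitely presented weakly Noetherian algebra whose word problem has this degree.
\end{prop}

If $S$ is weakly Noetherian, then the group $\Gamma$ satisfies max-n by (\ref{t1}) and (\ref{t2}). So Theorem \ref{main} follows from Theorem \ref{transfer} and Proposition \ref{algebra}.

\subsection*{Organization}

Section \ref{recall} fixes conventions. The group $Q$ is constructed in Section \ref{secQ}, and Theorem \ref{transfer} is proved in Section \ref{secT}. Section \ref{secA}, which does not depend on the previous two, proves Proposition \ref{algebra}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Presentations, word problems}\label{recall}

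\subsection{Presentations}\label{pres}

Let $B$ be a group. A {\em $B$-group} is a group with an action of $B$ by automorphisms. When a $B$-group $G$ is defined by generators and relations, all their $B$-translates are understood to be included. If $B$ is finitely presented and $G$ has a finite presentation in this sense, then $G\rtimes B$ is a finitely presented group.

We use the following criterion of Bieri and Strebel \cite{BS}. Let $\Lambda$ be a finitely generated abelian group and $X$ a finitely generated $\Z[\Lambda]$-module. Assume that for every nonzero homomorphism $v:\Lambda\to\mathbf{R}$, the module $X$ is finitely generated over the monoid ring of $\{v\ge 0\}$ or over that of $\{v\le 0\}$. Then $X\rtimes\Lambda$ is finitely presented.

\subsection{Word problems}

The {\em word problem} of a finitely generated algebra is the set of expressions in the generators that represent $0$. The same definition applies to a finitely generated bimodule over finitely generated algebras. Its Turing degree does not depend on the generators. A finitely generated algebra is {\em recursively presented} if its word problem is recursively enumerable. A bimodule is {\em Noetherian} if every ascending chain of sub-bimodules is stationary.

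\section{The acting group}\label{secQ}

\subsection{Cells}

Fix $d\ge 1$. Let
$$R_0=\F_2[t_i^{\pm1},(1+t_i)^{-1}:1\le i\le d],$$
and let $\Lambda_0\simeq\Z^{2d}$ be the group of units generated by the $t_i$ and $1+t_i$. In a perfect field containing $R_0$, let $R_n$ and $\Lambda_n$ be the sets of $2^n$-th roots of elements of $R_0$ and $\Lambda_0$. Put $R=\bigcup R_n$ and $\Lambda=\bigcup\Lambda_n$. Let $P\simeq\Lambda\rtimes\Z$ be the group of additive automorphisms of $R$ of the form $r\mapsto\lambda r^{2^m}$, with $\lambda\in\Lambda$ and $m\in\Z$.

A {\em cell of level} $n\ge0$ is an element $g\in P$ such that
$$g^{-1}(r)=\lambda_g\,r^{2^n}\quad\textnormal{for some }\lambda_g\in\Lambda_0.$$
Let $P_n$ be the set of these cells; so $P_0=\Lambda_0$. If $g,h\in P_n$, then $g(R_0)=R_n$ and $g^{-1}h=\lambda_g/\lambda_h\in\Lambda_0$. For each $g\in P$ there is $m\in\Z$ such that $gP_n=P_{n+m}$ for all large $n$.

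Define the set of {\em digits}
$$D=\big\{\delta_1\cdots\delta_d:\ \delta_i\in\{1,\ 1+t_i,\ 1+t_i^{-1}\}\big\}\subset\Lambda_0.$$
The $3^d$ digits are linearly independent over $\F_2$, and distinct modulo squares in $\Lambda_0$. For $\delta\in D$, define $p_\delta\in P_1$ by $p_\delta^{-1}(r)=\delta r^2$. The {\em children} of $g\in P_n$ are the cells $gp_\delta\in P_{n+1}$. Since $\lambda_{gp_\delta}=\delta\lambda_g^2$, the cell $gp_\delta$ determines both $g$ and $\delta$. A {\em descendant} is a cell of the form $p_{\delta_1}\cdots p_{\delta_n}$ with $n\ge0$ and $\delta_j\in D$.

Let $c:R_0\to\F_2$ be the constant term of the expansion in $\F_2[[t_1,\dots,t_d]][t_1^{-1},\dots,t_d^{-1}]$. Every digit has constant term $1$, and each of its other monomials has an odd exponent. Hence
\begin{equation}\label{ct}c(\delta r^2)=c(r)\qquad(\delta\in D,\ r\in R_0).\end{equation}
Every nonzero element of $R_0$ has a monomial multiple with constant term $1$. So the linear relations between the forms
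$$c_g:R_n\to\F_2,\quad c_g(r)=c(g^{-1}r)\qquad(g\in P_n)$$
are exactly the linear relations between the $\lambda_g$. In particular, these forms are nonzero and pairwise distinct, and the forms $c_{p_\delta}$ are linearly independent. By (\ref{ct}), $c_{gp_\delta}$ extends $c_g$.

\begin{lem}\label{cells}
The following statements hold.
\begin{enumerate}
\item\label{c1} Every element of $\Lambda_0$ is equal to $g^{-1}h$ for two descendants $g,h$ of the same level.
\item\label{c2} There is a finite set $\Theta$, with $D\subset\Theta\subset R_0$, such that no proper additive subgroup of $R_0$ contains $\Theta$ and is stable under all the maps $r\mapsto\delta r^2$.
\item\label{c3} There is a finite set $\Xi\subset\Lambda_0$, containing $1$, such that for $\mu\in\Lambda_0\smallsetminus\Xi$ the $2|D|$ forms $c_{p_\delta}$, $c_{\mu p_\delta}$ are linearly independent.
\end{enumerate}
\end{lem}
\begin{proof}
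(\ref{c1}) First let $d=1$. Write $\Lambda_0$ additively, with basis $e_1=1+t$, $e_2=1+t^{-1}$. Then $D-D$ consists of $0$ and the vertices $\pm e_1,\pm e_2,\pm(e_1-e_2)$ of a hexagon. We must write each $z\in\Lambda_0$ as $\sum_{j<n}2^jz_j$ with $z_j\in D-D$.

We have $z=au+bv$ with $u,v$ adjacent vertices and integers $a,b\ge0$. Choose $z_0\in\{0,u,v,u-v\}\subset D-D$ congruent to $z$ modulo $2\Lambda_0$. Then $(z-z_0)/2=a'u+b'v$ with $a',b'\ge0$ and $a'+b'\le(a+b)/2$, and we conclude by induction on $a+b$. As $0\in D-D$, every large $n$ works. So for general $d$ we can treat each variable separately.

(\ref{c2}) Let $\Theta$ consist of $D$ and of the products $\prod_i t_i^{a_i}/(1+t_i)$ with $a_i\in\{0,1\}$. The span of $D$ is that of the monomials with exponents in $\{-1,0,1\}$. Applying the maps $n$ times, we see that a stable subgroup containing $\Theta$ contains $f/\prod_i(1+t_i)^{2^n}$ for every Laurent polynomial $f$ whose exponents lie strictly between $-2^n$ and $2^{n+1}$. Every element of $R_0$ has this form for large $n$.

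(\ref{c3}) A linear dependence gives $a+\mu^{-2}b=0$, with $a,b$ in the span of $D$ and not both zero. Then both are nonzero and $\mu^2=b/a$. This leaves finitely many $\mu$.
\end{proof}

\subsection{Modules over the cells}\label{modules}

Let $W$ be an abelian group with a family $(\ell_\delta)_{\delta\in D}$ of automorphisms. Let $M_n(W)=\bigoplus_{g\in P_n}gW$ be the direct sum of copies of $W$ indexed by $P_n$. The rule
\begin{equation}\label{subdiv}gw=\sum_{\delta\in D}gp_\delta\,(\ell_\delta w)\end{equation}
embeds $M_n(W)$ in $M_{n+1}(W)$. Let $M(W)$ be the union, and identify $W$ with the copy over the cell $1$. The group $P$ acts on $M(W)$ by $h(gw)=(hg)w$, for $g$ of large level.

Let $E=\F_2^2$. Put $\cR_n=R_n\otimes E$, $\cR=R\otimes E$ and
$$B=\cR\rtimes P.$$
Each $c_g$ induces a homomorphism $\cR_n\to E$, denoted by the same letter. Let
$$N=\Big\{f:E\to\F_3:\ \sum_{\eps\in E}f(\eps)=0\Big\},\qquad A=N\rtimes E,$$
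where $E$ acts by translation. The $E$-module $N$ is the sum of three lines $N_\chi$, one for each nontrivial character $\chi$ of $E$.

Form $M(N)$ with all $\ell_\delta$ equal to the identity. Let $r\in\cR_n$ act on the summand $gN$ of $M_n(N)$ through $c_g(r)\in E$. This is compatible with (\ref{subdiv}) and with the action of $P$, so $M(N)$ is a $B$-module. We define
$$Q=M(N)\rtimes B.$$

The subgroups $H_n=M_n(N)\rtimes\cR_n$ are locally finite, and $Q=(\bigcup H_n)\rtimes P$. For $g\in P_n$ we have a homomorphism
$$\pi_g:H_n\to A,\qquad\Big(\sum_{h\in P_n}hf_h,\ r\Big)\mapsto(f_g,c_g(r)).$$
It satisfies $\pi_g(x)=\pi_1(g^{-1}xg)$, and $\pi_{gp_\delta}$ extends $\pi_g$. Therefore, if $A$ acts on $W$ and commutes with the $\ell_\delta$, then $M(W)$ is a $Q$-module, with $H_n$ acting on $gW$ through $\pi_g$. Since the $c_{p_\delta}$ are independent, the homomorphism
\begin{equation}\label{onto}(\pi_{p_\delta})_{\delta\in D}:H_1\to A^D\end{equation}
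is surjective.

\subsection{Finiteness properties of $Q$}

\begin{prop}\label{Qfp}
The group $Q$ is finitely presented, is solvable of derived length at most $4$, and satisfies max-n. The subgroup $M(N)$ is the direct sum of three infinite minimal normal subgroups.
\end{prop}
\begin{proof}
There is a normal series with abelian factors $M(N)$, $\cR$, $\Lambda$ and $\Z$. The factor $\Lambda\simeq\Z[1/2]^{2d}$ is Noetherian under the action of $\Z$. A $P$-submodule of $\cR$ is determined by its intersection with $\cR_0$, which is a submodule of the Noetherian $R_0$-module $\cR_0$.

The group $\cR_n$ acts on the lines $gN_\chi$, for $g\in P_n$, through the pairwise distinct characters $\chi\circ c_g$. So
\begin{equation}\label{lines}\textnormal{every $\cR_n$-submodule of $M_n(N)$ is a sum of such lines.}\end{equation}
Hence the three $B$-modules $M(N_\chi)$ are simple, and $Q$ satisfies max-n.

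Next we show that $B$ is finitely presented. Let $v:\Lambda_0\to\mathbf{R}$ be a nonzero homomorphism. For some $i$, the values of $v$ on $1$, $t_i$, $1+t_i$ are not all equal. After replacing $v$ by $-v$ if needed, their minimum is attained only once. These three units have sum zero, so $1=\lambda+\mu$ with $\lambda,\mu\in\Lambda_0$ and $v(\lambda),v(\mu)>0$. Expanding $\nu=\nu(\lambda+\mu)^n$ for $\nu\in\Lambda_0$ and $n$ large, we see that $\{v\ge0\}$ spans $R_0$. By the criterion in \S\ref{pres}, $\cR_0\rtimes\Lambda_0$ is finitely presented. So is $B$, which is its ascending HNN extension along the squaring map.

It remains to give a finite presentation of the $B$-group $M(N)$. Let $G$ be the $B$-group generated by the image of a homomorphism $\iota:N\to G$, subject to the following relations, for all $f\in N$:
\begin{itemize}
\item[(a)] $r\,\iota(f)=\iota(c(r)f)$ for $r=\theta\otimes\eps$, with $\theta\in\Theta$ and $\eps\in E$;
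\item[(b)] $\iota(f)=\prod_\delta p_\delta\iota(f)$;
\item[(c)] for each $\delta$, one relation, true in $M(N)$, expressing $p_\delta\iota(f)$ as a product of $\cR_1$-translates of elements of $\iota(N)$;
\item[(d)] $p_\delta\iota(N)$ commutes with $\mu p_{\delta'}\iota(N)$, for $\delta,\delta'\in D$ and $\mu\in\Xi$.
\end{itemize}
The relations in (c) exist by (\ref{lines}). All these relations hold in $M(N)$, so there is an equivariant surjection $G\to M(N)$. We show that it is injective.

\smallskip
{\em Relation (a) holds for all $r\in\cR_0$.} The elements $\theta\in R_0$ for which (a) holds form a subgroup $R'$ containing $\Theta$. Let $\theta\in R'$ and put $\theta_0=\theta+c(\theta)\in R'$. Then $\theta_0\otimes E$ fixes $\iota(N)$ pointwise. By (c) and the commutativity of $\cR$, it fixes $p_\delta\iota(N)$ pointwise. Conjugating by $p_\delta$ and using (\ref{ct}), we get $\delta\theta_0^2\in R'$. So $\delta\theta^2=\delta\theta_0^2+c(\theta)\delta\in R'$, and $R'=R_0$ by Lemma \ref{cells}(\ref{c2}).

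\smallskip
{\em The subgroups $g\iota(N)$, for $g\in P_n$, commute pairwise.} By Lemma \ref{cells}(\ref{c1}), it suffices to treat descendants, of every level. So it suffices to show that commutation passes from two cells of the same level to their children. After translation, the two cells are $1$ and $\mu\in\Lambda_0$. If $\mu\in\Xi$, apply (d).

Suppose that $\mu\notin\Xi$. By the previous step and (d), the subgroup generated by the $p_\delta\iota(N)$ is a quotient of $N^D$, on which $\cR_1$ acts through $E^D$. By (b), $\iota(N)$ is the image of the diagonal, so its $E^D$-translates generate this subgroup. The same holds at the cell $\mu$. By Lemma \ref{cells}(\ref{c3}), $\cR_1$ maps onto $E^D\times E^D$. Hence every $E^D$-translate of $\iota(N)$ commutes with every $E^D$-translate of $\mu\iota(N)$, as required.

\smallskip
Let $G_n$ be generated by the $g\iota(N)$, for $g\in P_n$. We have obtained a surjection $M_n(N)\to G_n$ whose composition with $G\to M(N)$ is the inclusion. So $G\to M(N)$ is injective on $G_n$. The $G_n$ increase by (b), and their union is invariant under $\cR$ and $P$. This union is therefore $G$.
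\end{proof}

One can compute in $Q$ directly from its definition, so Corollary \ref{minimal} follows.

\section{Proof of Theorem \ref{transfer}}\label{secT}

\subsection{The group $\Gamma$}

Passing to a matrix algebra preserves finite presentability, the lattice of ideals, and the degree of the word problem. Also, the $2\times2$ matrices over a finitely generated algebra are generated, as an algebra, by finitely many elementary matrices. So we can assume that
$$S=\Mat_2(S_0),$$
where the algebra $S_0$ is generated by a finite set $U$ of units. Write $e_{ij}$ for the matrix units. Then $S$ is generated by the units
\begin{equation}\label{gens}
\begin{gathered}
\Delta_1(u)=\diag(u,1),\quad\Delta_2(u)=\diag(1,u)\qquad(u\in U),\\
\tau_{12}=1+e_{12},\quad\tau_{21}=1+e_{21}.
\end{gathered}
\end{equation}
Take $d$ large enough to list them, with repetitions, as $(a_\delta)_{\delta\in D}$. For a word $\sigma=\delta_1\dots\delta_n$ in the alphabet $D$, put $a_\sigma=a_{\delta_1}\cdots a_{\delta_n}$.

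Let $V$ be the $k$-vector space with basis $(v_\eps)_{\eps\in E}$. Since $2$ has order $3$ in $k^\times$, we can let $f\in N$ act by $fv_\eps=2^{f(\eps)}v_\eps$, and $E$ act by translating the indices. This makes $V$ an $A$-module. The four characters of $N$ that occur are nontrivial, distinct, and permuted transitively by $E$. So $V$ is absolutely irreducible and has no nonzero $N$-fixed vector.

Put $W=V\otimes V\otimes S$. It is an $S$-bimodule, with a commuting action of $A\times A$. Apply the construction of \S\ref{modules} twice: first with the first copy of $A$ and the left multiplications by the $a_\delta$, then with the second copy of $A$ and the right multiplications. The result is a $(Q\times Q)$-module
$$M=\bigcup_{m,n}M_{m,n},\qquad M_{m,n}=\bigoplus_{(g,h)\in P_m\times P_n}(g,h)W.$$
The group $H_m\times H_n$ acts on $(g,h)W$ through $\pi_g\times\pi_h$, and for $w\in W$ we have
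\begin{equation}\label{two}w=\sum_\delta(p_\delta,1)(a_\delta w)=\sum_\delta(1,p_\delta)(wa_\delta).\end{equation}
We define
$$\Gamma=M\rtimes(Q\times Q).$$
Assertion (\ref{t1}) of Theorem \ref{transfer} follows from Proposition \ref{Qfp}.

\begin{lem}
Assertions (\ref{t2}) and (\ref{t3}) of Theorem \ref{transfer} hold.
\end{lem}
\begin{proof}
Let $g\in P_m$. The group $gN\times1$, of order 27, has no nonzero fixed vector in $(g,h)W$, and acts trivially on $(g',h)W$ for $g'\neq g$. Averaging over such groups, in both factors, shows that the projection of $M_{m,n}$ onto each summand is induced by an element of $k[Q\times Q]$.

Therefore a submodule $M'$ of $M$ is generated by $M'\cap W$. As $V\otimes V$ is absolutely irreducible under $A\times A$, we have $M'\cap W=V\otimes V\otimes J$ for a subspace $J$ of $S$. Taking components in (\ref{two}) shows that $J$ is an ideal. Conversely, if $J$ is an ideal, the elements with all components in $V\otimes V\otimes J$ form a submodule. It meets $W$ in $V\otimes V\otimes J$, because the $a_\delta$ are units. This proves (\ref{t2}).

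By the same remark and (\ref{two}), the map $w\mapsto a_\delta w$ on $W$ is induced by a fixed element of $k[Q\times Q]$. Fix $0\neq v\in V\otimes V$. From an expression for $s\in S$, we can thus compute a word in the generators of $\Gamma$ representing $v\otimes s$. Conversely, a word in the generators of $\Gamma$ can be effectively evaluated as an element of $Q\times Q$ together with an element of some $M_{m,n}$, whose components are given by expressions in $S$. This proves (\ref{t3}).
\end{proof}

It remains to show that $M$ is finitely presented as a $(Q\times Q)$-group.

\subsection{Localizing a commutation relation}

As $H_1$ is locally finite, it has a finite subgroup $F$ that maps onto $A^D$ under (\ref{onto}) and contains all the $p_\delta N$, as well as all the $\theta\otimes\eps$ with $\theta\in\Theta$. Note that $N\subset F$, by (\ref{subdiv}). The group $F$ acts on $V^D$ through $A^D$. We identify $V$ with the diagonal of $V^D$, which generates $V^D$ as an $F$-module.

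The group $A$ and the module $V$ were chosen for the following lemma.

\begin{lem}\label{key}
Let $G$ be an $F$-group and let $x,y:V^D\to G$ be equivariant homomorphisms. If $x(V)$ commutes with $y(V)$, then $x(V^D)$ commutes with $y(V^D)$.
\end{lem}
\begin{proof}
Write $\xi\perp\eta$ if $x(\xi)$ commutes with $y(\eta)$. This relation is $A^D$-invariant. When one variable is fixed, it defines a subgroup in the other. Let $v_{\delta,\eps}$ be the vector $v_\eps$ in the $\delta$-th factor, so that $v_\eps=\sum_\delta v_{\delta,\eps}$.

Let $\eps\neq\eps'$. There is $f\in N$ with $f(\eps)=1$ and $f(\eps')=0$. Acting in the $\delta$-th factor, it maps $v_\eps$ to $v_\eps+v_{\delta,\eps}$ and fixes $v_{\eps'}$. So $v_\eps\perp v_{\eps'}$ implies $v_{\delta,\eps}\perp v_{\eps'}$. The same argument in the second variable gives
$$v_{\delta,\eps}\perp v_{\delta',\eps'}\quad\textnormal{for all }\delta,\delta'.$$
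If $\delta\neq\delta'$, we can act by $E$ in the $\delta'$-th factor alone, and obtain $v_{\delta,\eps}\perp v_{\delta',\eps}$.

It remains to show that $a=x(v_{\delta,\eps})$ commutes with $b=y(v_{\delta,\eps})$. Put $a'=x(v_\eps-v_{\delta,\eps})$ and $b'=y(v_\eps-v_{\delta,\eps})$. We know that $\langle a,b\rangle$ commutes with $\langle a',b'\rangle$, and that $[aa',bb']=1$. Hence $z=[a,b]$ is equal to $[a',b']^{-1}$, and so commutes with $a$ and $b$. Acting by $f$ in the $\delta$-th factor gives $[a^2a',b^2b']=1$, whence $z^4=z$. Also $z^7=[a^7,b]=1$. So $z=1$.
\end{proof}

\subsection{Blocks}

Let $G$ be a $(Q\times Q)$-group. A {\em block} is a homomorphism $V\otimes V\to G$. Two blocks {\em commute} if their images do. In this case their pointwise product is a block, which we write additively.

\begin{defn}
A block $x$ is {\em left regular} if it extends to an $(F\times1)$-equivariant homomorphism $\tilde x:V^D\otimes V\to G$. This {\em left extension} is unique. For $\delta\in D$ we then define the block
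$$\delta\cdot x=(p_\delta,1)^{-1}\circ\tilde x\circ(i_\delta\otimes1),$$
where $i_\delta:V\to V^D$ is the inclusion of the $\delta$-th factor. {\em Right regular} blocks and the blocks $x\cdot\delta$ are defined symmetrically. A block is {\em regular} if it is left and right regular.
\end{defn}

For instance, in $M$ the block $v\mapsto v\otimes s$ is regular. By (\ref{two}), the two operations replace $s$ by $a_\delta s$ and $sa_\delta$.

\begin{lem}\label{blocks}
The following statements hold.
\begin{enumerate}
\item\label{b1} Let $x,y$ be commuting left regular blocks. Then $\tilde x$ and $\tilde y$ have commuting images. In particular, $\delta\cdot x$ and $\delta\cdot y$ commute, $x+y$ is left regular, and $\delta\cdot(x+y)=\delta\cdot x+\delta\cdot y$. The same holds on the right.
\item\label{b2} If $x$ is regular, then $\delta\cdot x$ is right regular, $x\cdot\delta'$ is left regular, and $(\delta\cdot x)\cdot\delta'=\delta\cdot(x\cdot\delta')$.
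\end{enumerate}
\end{lem}
\begin{proof}
(\ref{b1}) Apply Lemma \ref{key} to $\tilde x(-\otimes v)$ and $\tilde y(-\otimes v')$, for all $v,v'\in V$.

(\ref{b2}) Choose a basis $(\xi_j)$ of $V^D$ of the form $\xi_j=f_jv_j$, with $f_j\in F$ and $v_j\in V$. Since $x$ is right regular, the homomorphism
$$\tilde x(\xi_j\otimes-)=(f_j,1)\circ x(v_j\otimes-):V\to G$$
has a $(1\times F)$-equivariant extension to $V^D$. By Lemma \ref{key}, these extensions have pairwise commuting images. Together they define a $(1\times F)$-equivariant homomorphism $z:V^D\otimes V^D\to G$ extending $\tilde x$. Such an extension is unique, so $z$ is also $(F\times1)$-equivariant. Its restriction to $V\otimes V^D$ is the right extension of $x$.

Now $(p_\delta,1)^{-1}\circ z\circ(i_\delta\otimes1)$ is a right extension of $\delta\cdot x$, and symmetrically for $x\cdot\delta'$. Both sides of the stated equality are $(p_\delta,p_{\delta'})^{-1}\circ z\circ(i_\delta\otimes i_{\delta'})$.
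\end{proof}

Call a block {\em admissible} if it is regular, and so is every block obtained from it by iterating the left and right operations. By Lemma \ref{blocks}(\ref{b1}), a sum of two commuting admissible blocks is admissible.

\begin{lem}\label{words}
Let $x$ be a regular block such that $\delta\cdot x=x\cdot\delta$ for all $\delta\in D$. Then there are regular blocks $x_\sigma$, indexed by the words in $D$, such that
$$x_\emptyset=x,\qquad x_{\delta\sigma}=\delta\cdot x_\sigma,\qquad x_{\sigma\delta}=x_\sigma\cdot\delta.$$
In particular $x$ is admissible.
\end{lem}
\begin{proof}
We use induction on the length. Put $x_\delta=\delta\cdot x=x\cdot\delta$. For a word $\delta\sigma\delta'$, Lemma \ref{blocks}(\ref{b2}) gives
$$\delta\cdot x_{\sigma\delta'}=\delta\cdot(x_\sigma\cdot\delta')=(\delta\cdot x_\sigma)\cdot\delta'=x_{\delta\sigma}\cdot\delta',$$
and we define $x_{\delta\sigma\delta'}$ as this block. In both cases, the new block is obtained from a regular block by a left operation, so it is right regular. It is also obtained from a regular block by a right operation, so it is left regular.
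\end{proof}

\subsection{The presentation}

Choose $m_0\ge3$ such that $S$ has a presentation on the generators $a_\delta$ with relators of degree at most $m_0$. From now on, $G$ is the $(Q\times Q)$-group generated by the image of a block $x$, subject to the following conditions.
\begin{itemize}
\item[(R1)] The block $x$ is regular, and $\delta\cdot x=x\cdot\delta$ for all $\delta\in D$.
\item[(R2)] The blocks $x_\sigma$ of Lemma \ref{words} with $|\sigma|\le m_0$ commute pairwise, and satisfy every $k$-linear relation satisfied by the corresponding $a_\sigma$.
\end{itemize}
This is a finite presentation. Indeed, to express left regularity, write each of the finitely many elements of $V^D\otimes V$ as a sum of $F$-translates of elements of $V\otimes V$. Then require that the corresponding products in $G$ define an equivariant homomorphism extending $x$.

The block $v\mapsto v\otimes1$ of $M$ satisfies (R1) and (R2), so we have an equivariant surjection $G\to M$. We proceed to show that it is injective. The first step moves two matrix columns independently, as is usual with Steinberg relations (compare \cite{KM}).

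\begin{clai}\label{iota}
There is a homomorphism $\iota:W\to G$ such that $\iota(v\otimes a_\sigma)=x_\sigma(v)$ for all $v\in V\otimes V$ and all words $\sigma$.
\end{clai}
\begin{proof}
We denote a digit $\delta$ by the name of $a_\delta$ in (\ref{gens}), choosing one digit for each name. Each $e_{ij}$ is a linear combination of elements $a_\sigma$ with $|\sigma|\le2$. Let $y_{ij}$ be the same combination of the $x_\sigma$. For a word $\alpha=u_1\dots u_n$ in $U$, define the admissible block
$$y_{ij}(\alpha)=\Delta_i(u_1)\cdot\ldots\cdot\Delta_i(u_n)\cdot y_{ij}.$$
For $\{j,l\}=\{1,2\}$ and $u\in U$, we have
\begin{align*}
y_{ij}(\alpha)\cdot\Delta_j(u)&=y_{ij}(\alpha u),& y_{ij}(\alpha)\cdot\tau_{jl}&=y_{ij}(\alpha)+y_{il}(\alpha),\\
y_{ij}(\alpha)\cdot\Delta_l(u)&=y_{ij}(\alpha),& y_{ij}(\alpha)\cdot\tau_{lj}&=y_{ij}(\alpha),
\end{align*}
where the two terms of the sum commute. For empty $\alpha$ these formulas are part of (R2). The general case follows by applying left operations and Lemma \ref{blocks}.

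By (R2), $y_{ij}$ commutes with $y_{i'l}$. Apply to both blocks the right operations $\Delta_j(u)$ along a word $\alpha$, and then the $\Delta_l(u)$ along a word $\beta$. We find that $y_{ij}(\alpha)$ commutes with $y_{i'l}(\beta)$. Applying $\tau_{lj}$, we find that $y_{ij}(\alpha)$ commutes with $y_{i'l}(\beta)+y_{i'j}(\beta)$, hence with $y_{i'j}(\beta)$.

So the blocks $y_{ij}(\alpha)$ span a vector space $Y$ of pairwise commuting admissible blocks. It contains $x=y_{11}+y_{22}$, and it is stable under the right operations: digits with the same name act in the same way on the $y_{ij}$, by (R2). Thus $Y$ contains every $x_\sigma$.

By Lemma \ref{blocks}, the span of the $x_\sigma$ is therefore a bimodule over the free algebra $k\langle D\rangle$, and $\sigma\mapsto x_\sigma$ defines a bimodule homomorphism. It vanishes on the relators of $S$ by (R2), so it factors through $S$.
\end{proof}

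Each block $\iota(-\otimes s)$ is regular, and the operations replace $s$ by $a_\delta s$ and $sa_\delta$. We record what left regularity says, identifying $Q$ with $Q\times1$. For $w\in W$:
\begin{itemize}
\item[(i)] $\iota(w)=\prod_\delta p_\delta\iota(a_\delta w)$;
\item[(ii)] $h\iota(w)=\iota(\pi_1(h)w)$ for $h\in F\cap H_0$;
\item[(iii)] $p_\delta N$ fixes $p_{\delta'}\iota(W)$ pointwise if $\delta\neq\delta'$;
\item[(iv)] $p_\delta\iota(W)$ lies in the subgroup generated by the $p_\delta N$-translates of $\iota(W)$.
\end{itemize}
In (iii) and (iv) we use that the $a_\delta$ are units, and in (iv) that the subspaces $(f-1)V$, for $f\in N$, span $V$. Symmetric statements hold for $1\times Q$.

\begin{clai}\label{equiv}
Formula (ii) holds for all $h\in H_0$. So does its analogue for $1\times Q$.
\end{clai}
\begin{proof}
The elements $\theta\in R_0$ such that (ii) holds on $\theta\otimes E$ form a subgroup $R'$ containing $\Theta$. Let $\theta\in R'$ and $\theta_0=\theta+c(\theta)$. Then $\theta_0\otimes E$ fixes $\iota(W)$ pointwise, and it commutes with $p_\delta N$ by (\ref{ct}). By (iv), it fixes $p_\delta\iota(W)$ pointwise. As in the proof of Proposition \ref{Qfp}, this gives $\delta\theta^2\in R'$, and $R'=R_0$. So (ii) holds on $\cR_0$. It also holds on $N\subset F$.

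It remains to see that $\mu N$ fixes $\iota(W)$ pointwise for $1\neq\mu\in\Lambda_0$. By Lemma \ref{cells}(\ref{c1}), it is enough to show that $gN$ fixes $h\iota(W)$ pointwise whenever $g,h$ are distinct descendants of the same level $n$. We use induction on $n$.

If $g$ and $h$ have the same parent, this is (iii). Otherwise let $g',h'$ be their parents. By induction $g'N$ fixes $h'\iota(W)$ pointwise. It commutes with $hN$, so by (iv) it fixes $h\iota(W)$ pointwise. By the first paragraph, $\cR_n$ preserves $h\iota(W)$. So the pointwise stabilizer of $h\iota(W)$ in $M_n(N)$ is an $\cR_n$-submodule containing $g'N$. By (\ref{lines}), it contains $gN$.
\end{proof}

For cells $g,h$, put $G_{g,h}=(g,h)\iota(W)$.

\begin{clai}\label{commute}
The subgroups $G_{g,h}$, for $(g,h)\in P_m\times P_n$, commute pairwise.
\end{clai}
\begin{proof}
By Lemma \ref{cells}(\ref{c1}), it suffices to treat descendants, of all levels. For $m=n=0$, we only need that $\iota(W)$ is abelian. By symmetry, it is then enough to prove the following inductive step: if $g,g'\in P_m$, and $G_{g,h}$ commutes with $G_{g',h'}$, then $G_{gp_\delta,h}$ commutes with $G_{g'p_{\delta'},h'}$.

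If $g=g'$, we can translate so that $g=1$. The blocks $(1,h)\iota(-\otimes s)$ and $(1,h')\iota(-\otimes s')$ are left regular and commute. By Lemma \ref{blocks}(\ref{b1}), their left extensions have commuting images, which is the required statement.

Suppose that $g\neq g'$. By (i) and Claim \ref{equiv}, the group $gp_\delta N$ fixes $G_{g',h'}$ pointwise, and $g'p_{\delta'}N$ fixes $G_{g,h}$ pointwise. These two groups commute. So every $gp_\delta N$-translate of $G_{g,h}$ commutes with every $g'p_{\delta'}N$-translate of $G_{g',h'}$, and we conclude by (iv).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{transfer}]
Let $G(m,n)$ be generated by the $G_{g,h}$, for $(g,h)\in P_m\times P_n$. Claim \ref{commute} gives a surjection $M_{m,n}\to G(m,n)$ whose composition with $G\to M$ is the inclusion. So $G\to M$ is injective on $G(m,n)$.

These subgroups increase with $m$ and $n$, by (i) and its analogue. Their union is invariant under $P\times P$, and under every $H_m\times H_n$ by Claim \ref{equiv}. So it is $G$. Thus $G\simeq M$, and $\Gamma$ is finitely presented.
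\end{proof}

\section{Weakly Noetherian algebras}\label{secA}

We first construct a recursively presented algebra with the properties in Proposition \ref{algebra}, and then pass to a finitely presented one.

\subsection{Cohn and Leavitt algebras}

We recall some standard facts; see \cite{AAS}. For $r\ge2$, the Cohn algebra $C_r$ has generators $s_i,s_i^*$, for $1\le i\le r$, and relations $s_i^*s_i=1$ and $s_i^*s_j=0$ for $i\neq j$. For a word $u=i_1\dots i_n$, put $s_u=s_{i_1}\cdots s_{i_n}$ and $s_u^*=s_{i_n}^*\cdots s_{i_1}^*$. The $s_us_v^*$ form a basis of $C_r$.

The idempotent $q=1-\sum s_is_i^*$ satisfies $qs_i=s_i^*q=0$. The elements $s_uqs_v^*$ multiply as matrix units and form a basis of an ideal $K_r$. On the basis $(s_uq)$ of $C_rq$, the generators $s_i$ and $s_i^*$ act as the push and pop operations of a stack, and $q$ is the projection onto the empty stack.

The Leavitt algebra is $L_r=C_r/K_r$. The $s_i$ generate a free subalgebra of $L_r$. For $z\in L_r$ we have
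\begin{equation}\label{expand}z=\sum_{|v|=n}(zs_v)s_v^*,\end{equation}
and for large $n$ all the $zs_v$ lie in this free subalgebra. In particular $L_r$ has a solvable word problem.

The next lemma adapts the usual proof that $L_r$ is simple (compare \cite{Cu}).

\begin{lem}\label{twist}
Let $X$ be an $(\cA,\cB)$-bimodule, and let $g_1,\dots,g_r$ be units that generate $\cA$ as an algebra. Let $Z$ be a right $(L_r\otimes\cB)$-submodule of $L_r\otimes X$, stable under left multiplication by the $s_i^*\otimes g_i$. Then $Z=L_r\otimes Z_0$ for a sub-bimodule $Z_0$ of $X$.
\end{lem}
\begin{proof}
Put $Z_0=\{x:1\otimes x\in Z\}$. It is a sub-bimodule, because $(s_i^*\otimes g_i)(1\otimes x)s_i=1\otimes g_ix$. By (\ref{expand}), it suffices to show that if a finite sum $z=\sum_us_u\otimes x_u$ lies in $Z$, then every $x_u$ lies in $Z_0$.

Let $w$ be the word $1^n2$, with $n$ larger than all the lengths $|u|$. If $u\neq u'$ occur in the sum, then neither of $uw$, $u'w$ is a prefix of the other, so $s_{uw}^*s_{u'w}=0$. A suitable product of the $s_i^*\otimes g_i$ has the form $s_{uw}^*\otimes g$, with $g$ a unit of $\cA$. Then $(s_{uw}^*\otimes g)zs_w=1\otimes gx_u$, so $x_u\in Z_0$.
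\end{proof}

Taking $\cA=k$, we see that every ideal of $L_r\otimes\cB$ has the form $L_r\otimes J$, with $J$ an ideal of $\cB$. The ideals of $C_r\otimes\cB$ contained in $K_r\otimes\cB$ have the form $K_r\otimes J$. So the class of finitely presented weakly Noetherian algebras is stable under tensoring with $L_r$, $C_r$ and $\Mat_n(k)$.

\subsection{From bimodules to algebras}

Let $\cA$ be a finitely generated algebra and $X$ an $(\cA,\cB)$-bimodule. Choose units $g_1,\dots,g_r$ generating $\Mat_2(\cA)$, which acts on $X^2$. Let $L_r$ act on the left on $L_r\otimes X^2$ through
$$s_i\mapsto s_i\otimes g_i^{-1},\qquad s_i^*\mapsto s_i^*\otimes g_i,$$
and form the triangular algebra
$$T(X)=\begin{pmatrix}L_r&L_r\otimes X^2\\0&L_r\otimes\cB\end{pmatrix}.$$

\begin{lem}\label{triang}
Assume that $X$ is Noetherian, and that $\cB$ is finitely presented and weakly Noetherian with a solvable word problem.
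\begin{enumerate}
\item\label{tr1} The algebra $T(X)$ is finitely generated and weakly Noetherian.
\item\label{tr2} The word problems of $X$ and $T(X)$ are Turing equivalent. If the first is recursively enumerable, so is the second.
\item\label{tr3} Suppose that $X=\tilde X/Y$, where the bimodule $\tilde X$ is free of finite rank as a right $\cB$-module, and $Y$ is a finitely generated sub-bimodule. Then $T(X)$ is finitely presented.
\end{enumerate}
\end{lem}
\begin{proof}
Assertion (\ref{tr1}) follows from Lemma \ref{twist}, applied to the three entries.

In $T(X)$ we have $1\otimes g_ix=s_i^*(1\otimes x)s_i$ for $x\in X^2$. So from an expression for $x\in X$ we can compute one for $1\otimes(x,0)$. Conversely, an expression in $T(X)$ can be evaluated entry by entry. We can decide whether the diagonal entries vanish. By (\ref{expand}), the upper right entry vanishes if and only if finitely many computable expressions in $X$ do. This proves (\ref{tr2}).

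In (\ref{tr3}), let $(\xi_j)$ be a finite basis of the right $(L_r\otimes\cB)$-module $L_r\otimes\tilde X^2$. A finite presentation of $T(\tilde X)$ is obtained from one of the diagonal subalgebra by adding the generators $\xi_j$. The new relations place the $\xi_j$ in the upper right corner, and express each $s_i\xi_j$ and $s_i^*\xi_j$ in this basis. The kernel $L_r\otimes Y^2$ of $T(\tilde X)\to T(X)$ is a finitely generated ideal, by Lemma \ref{twist}.
\end{proof}

\subsection{A recursively presented algebra}

The source of undecidability is Dekker's construction of true stages \cite{De}.

\begin{lem}\label{dekker}
For every recursively enumerable degree, there is a recursively presented weakly Noetherian algebra whose word problem has this degree.
\end{lem}
\begin{proof}
Let $\alpha:\mathbf{N}\to\mathbf{N}$ be an injective computable function whose range has the given degree. Call $n$ {\em true} if $\alpha(i)>\alpha(n)$ for all $i>n$. There are infinitely many true numbers, and their complement is recursively enumerable.

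The set of true numbers is Turing equivalent to the range of $\alpha$. Indeed, $n$ is true exactly when all elements of the range below $\alpha(n)$ appear among $\alpha(0),\dots,\alpha(n)$. This decides truth from the range, and also decides the range from arbitrarily large true numbers.

Consider the vector space with basis $(b_{n,j})_{n,j\in\mathbf{N}}$, and three operators on it:
$$\mathsf{u}\,b_{n,j}=b_{n,j+1},\qquad\mathsf{d}\,b_{n,j}=b_{n,j-1}\quad(\textnormal{with }b_{n,-1}=0),$$
$$\mathsf{t}\,b_{n,j}=\begin{cases}b_{j,j}&\textnormal{if $j\ge n$ and $\alpha(i)>\alpha(n)$ whenever $n<i\le j$},\\0&\textnormal{otherwise}.\end{cases}$$
Suppose that $n$ is not true and $\mathsf{t}\,b_{n,j}\neq0$. Then $\alpha(i)<\alpha(n)\le\alpha(j)$ for some $i>j$, so $j$ is not true. Hence the $b_{n,j}$ with $n$ not true span a submodule over the free algebra $\cA=k\langle\mathsf{u},\mathsf{d},\mathsf{t}\rangle$. Let $X$ be the quotient; it has as basis the $b_{n,j}$ with $n$ true.

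Let $X'$ be a nonzero submodule of $X$. Let $n$ be minimal such that some $b_{n,j}$ occurs in an element $x$ of $X'$. Then $\mathsf{t}\,\mathsf{u}^n(1-\mathsf{u}\mathsf{d})\,\mathsf{d}^jx$ is a nonzero multiple of $b_{n,n}$. As $n$ is true,
\begin{equation}\label{jump}\mathsf{t}\,\mathsf{u}^{i-n}b_{n,n}=b_{i,i}\quad\textnormal{for all }i\ge n.\end{equation}
So $X'$ is the span of all $b_{i,j}$ with $i\ge n$. Thus $X$ is a Noetherian $(\cA,k)$-bimodule.

The three operators are computable. So the word problem of $X$ is recursively enumerable, and is decidable from the set of true numbers. Conversely it decides this set, by (\ref{jump}) with $n$ the least true number. By Lemma \ref{triang}, the algebra $T(X)$ is as required.
\end{proof}

\subsection{Passing to a finite presentation}

Proposition \ref{algebra} follows from Lemma \ref{dekker} and the next statement.

\begin{prop}\label{rptofp}
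For every recursively presented weakly Noetherian algebra, there is a finitely presented weakly Noetherian algebra with a Turing equivalent word problem.
\end{prop}

Write the given algebra as $\Phi/I$, where $\Phi=k\langle z_1,\dots,z_m\rangle$ is free, $m\ge2$, and $I$ is a recursively enumerable ideal. After adding a generator, we can assume that $z_1-1\in I$. View $\Phi$ as the standard free subalgebra of $L=L_m$.

\begin{clai}\label{IL}
The $(\Phi,L)$-bimodule $L/IL$ is Noetherian, and $IL\cap\Phi=I$. Membership in $IL$ is decidable from $I$.
\end{clai}
\begin{proof}
By (\ref{expand}), every $(\Phi,L)$-sub-bimodule $Z$ of $L$ is equal to $(Z\cap\Phi)L$, and $Z\cap\Phi$ is an ideal of $\Phi$. This gives the first assertion. If $a\in IL\cap\Phi$, then $az_1^n\in I$ for large $n$, so $a\in I$. The last assertion now follows from (\ref{expand}).
\end{proof}

\begin{clai}\label{machine}
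There are an algebra $\cC=\Mat_n(k)\otimes C_2\otimes C_2\otimes\Mat_3(k)$, idempotents $y_0,y_1\in\cC$, units $g_1,\dots,g_r$ generating $\cD=\cC\otimes L$, and an integer $r_0<r$, with the following properties.
\begin{enumerate}
\item\label{m1} Every right $\cD$-submodule of $y_1\cD$ has the form $y_1\cC\otimes Z$, with $Z$ a right ideal of $L$.
\item\label{m2} The subalgebra $\cG$ generated by $g_1,\dots,g_{r_0}$ satisfies $y_1\cG y_0\cD=y_1\cC\otimes IL$.
\end{enumerate}
\end{clai}
\begin{proof}
Let $\Sigma\subset\Mat_3(\Phi)$ consist of the matrices
$$1+e_{23},\qquad\diag(1,z_i,1),\qquad 1+e_{12},\qquad\diag(1,0,1).$$
Every element of $\Phi$ is the $(1,3)$-entry of a product of these. Indeed, starting from the column $(0,0,1)$, they allow us to build a monomial in the second coordinate, add it to the first, erase it, and repeat.

The set of sequences $(\sigma_1,\dots,\sigma_l)$ in $\Sigma$ such that the $(1,3)$-entry of $\sigma_l\cdots\sigma_1$ lies in $I$ is recursively enumerable. Two stacks can simulate a Turing machine \cite{HU}. So this set is the language of a nondeterministic finite automaton with two binary stacks, where an accepting run goes from the initial state to a different final state, and starts and ends with empty stacks. Each transition reads at most one letter, and pushes or pops at most one symbol on each stack. After adding states, we can assume that every transition changes the state.

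Let $n$ be the number of states. Encode a transition from state $a$ to state $b$ as
$$\tau=e_{ba}\otimes\gamma\otimes\gamma'\otimes\sigma\in\cD.$$
Here $\gamma,\gamma'\in\{1,s_1,s_2,s_1^*,s_2^*\}$ are the stack operations, and $\sigma\in\Sigma\cup\{1\}\subset\Mat_3(k)\otimes L$ is the letter. As $\tau^2=0$, the elements $1+\tau$ are units; these are $g_1,\dots,g_{r_0}$. Complete the list with elementary matrices generating $\cD$.

With $a$ the initial state and $b$ the final one, put
$$y_0=e_{aa}\otimes q\otimes q\otimes e_{33},\qquad y_1=e_{bb}\otimes q\otimes q\otimes e_{11}.$$
They belong to a system of matrix units spanning an ideal of $\cC$, which gives (\ref{m1}). A product $y_1\tau_l\cdots\tau_1y_0$ vanishes unless the transitions form an accepting run. In that case it is $e_{ba}\otimes q\otimes q\otimes e_{13}\otimes z$, where $z\in I$ is the $(1,3)$-entry given by the run. Every $z\in I$ occurs, which gives (\ref{m2}).
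\end{proof}

We now build a bimodule in which the infinitely many elements of $\cG y_0$ are killed by a single relation. One more stack records which of the $g_i$ have been applied.

\begin{proof}[Proof of Proposition \ref{rptofp}]
Put $C=C_r$, $K=K_r$ and $\cB=C\otimes\cD$; from now on $s_i$, $s_i^*$ and $q$ refer to $C$. The algebra $\cB$ is finitely presented and weakly Noetherian, with a solvable word problem. Let $\tilde X=X'\oplus X''$ be the sum of two copies of the right module $\cB$. Let $\cA$ be the algebra of endomorphisms of $\tilde X$ generated by
\begin{itemize}
\item the two projections, and the map $X'\to X''$ given by left multiplication by $1\otimes y_0$;
\item on $X'$, the left multiplications by $1\otimes g_i$ and $s_i^*\otimes1$ for all $i$, by $s_i\otimes1$ for $i\le r_0$, and by $s_j\gamma s_j^*\otimes1$ for $j>r_0$ and $\gamma\in\{1,s_1,s_1^*,\dots,s_r,s_r^*\}$;
\item on $X''$, the left multiplications by $s_i\otimes g_i^{-1}$ and $s_i^*\otimes g_i$ for all $i$, and by $q\otimes z_l$ for $l\le m$.
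\end{itemize}
Every sub-bimodule of $\tilde X$ is the sum of its intersections with $X'$ and $X''$. Let $Y=Y'\oplus Y''$ be the sub-bimodule generated by $q\otimes1\in X'$ and $q\otimes(1-y_1)\in X''$. By Lemma \ref{triang}, it suffices to show that $X=\tilde X/Y$ is Noetherian, and that its word problem is Turing equivalent to $I$.

\smallskip
{\em Description of $Y$.} Let $K'\subset X'$ and $K''\subset X''$ be the copies of $K\otimes\cD$. Call a word {\em legal} if all its letters are at most $r_0$. From the list of operators on $X'$, we get
\begin{equation}\label{Yprime}Y'=\bigoplus_{u\textnormal{ legal}}s_uqC\otimes\cD.\end{equation}

For $u=i_1\dots i_n$, put $g_u=g_{i_n}\cdots g_{i_1}$. The operators on $X''$ include $s_u\otimes g_u^{-1}$, $s_u^*\otimes g_u$ and $q\otimes1$. Multiplying an element $\sum s_uqs_v^*\otimes x_{uv}$ of $K''$ by $qs_u^*\otimes g_u$ on the left, and by $s_vq$ on the right, gives $q\otimes g_ux_{uv}$. It follows that the right submodules of $K''$ stable under the operators on $X''$ are exactly the
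\begin{equation}\label{Zsecond}\bigoplus_us_uqC\otimes g_u^{-1}Z_0,\end{equation}
where $Z_0$ is a $(\Phi,\cD)$-sub-bimodule of $\cD$.

For $Y''$, the bimodule $Z_0$ is generated by $1-y_1$ and by the $g_uy_0$ with $u$ legal. Since $y_1$ commutes with $\Phi$, Claim \ref{machine}(\ref{m2}) shows that it is
\begin{equation}\label{Ysecond}(1-y_1)\cD\oplus(y_1\cC\otimes IL).\end{equation}
So for $a\in\Phi$, the element $(q\otimes a)(q\otimes y_1)$ of $X''$ lies in $Y$ if and only if $a\in I$, by Claim \ref{IL}. Conversely, (\ref{Yprime})--(\ref{Ysecond}) and Claim \ref{IL} decide membership in $Y$ from $I$. This settles the word problem.

\smallskip
{\em The chain condition.} It is enough to check it in the four modules $X'/K'$, $X''/K''$, $K''/Y''$ and $K'/Y'$, each with its own operators.

The first two are copies of $L_r\otimes\cD$, and their operators include the $s_i^*\otimes g_i$. By Lemma \ref{twist}, each of their sub-bimodules is $L_r\otimes J$ for an ideal $J$ of the weakly Noetherian algebra $\cD$.

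By (\ref{Zsecond}), (\ref{Ysecond}) and Claim \ref{machine}(\ref{m1}), the sub-bimodules of $K''/Y''$ correspond to those of $L/IL$. So Claim \ref{IL} applies.

Finally, for $j>r_0$, the operators on $X'$ include all of $s_jCs_j^*$, hence all of $Cs_j^*$. They also include every $s_w^*$. So they include the matrix unit $s_vqs_u^*$ for every word $v$ and every word $u$ that is not legal. Let $Z$ be a stable submodule with $Y'\subset Z\subset K'$, and let $J$ be the ideal $\{x\in\cD:K\otimes x\subset Z\}$. If $\sum s_uqs_v^*\otimes x_{uv}$ lies in $Z$, multiplication by matrix units shows that $x_{uv}\in J$ whenever $u$ is not legal. Thus $Z=Y'+K\otimes J$, and the chain condition again follows from that of $\cD$.
\end{proof}

\end{document}
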